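\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\G{{\mathbb G}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title[Riesz kernels over the light cone]
{On the optimal exponent for Riesz kernels over the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the optimal exponent in the complete monotonicity problem for hyperbolic
polynomials $P$ whose hyperbolicity cone is the light cone in $\R^n$, $n\ge 3$.
Whatever the degree of $P$, the function $P^{-\alpha}$ is completely monotone for all
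$\alpha\ge (n-2)/2$, and this uniform bound cannot be lowered. The bound known
previously was $4096n^2$. We derive the result from a stronger one: if $Q$ is the
Lorentz form and $P$ is any hyperbolic polynomial whose cone contains the light cone,
then $Q^{-(n-2)/2}P^{-\beta}$ is completely monotone for every $\beta>0$.
The proof rests on a dimension-free inequality for Gaussian integrals, obtained by a
topological form of stochastic localization. The optimal exponent for general cones
is not determined here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the positivity of Riesz kernels, that is, of the inverse
Laplace transforms of negative powers of hyperbolic polynomials.
To describe the problem, let $C\subset\R^n$ be an open convex cone with dual cone $C^*$.
A smooth function $f$ on $C$ is called \emph{completely monotone} if
\[
(-1)^kD_{v_1}\cdots D_{v_k}f(x)\ge 0,\qquad k\ge 0,\quad x,v_1,\dots,v_k\in C.
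\]
By the Bernstein--Hausdorff--Widder--Choquet theorem, see \cite[Theorem 2.2]{SS},
this means that
\[
f(x)=\mathcal L[\mu](x):=\int_{C^*}e^{-x\cdot y}\,\mu(dy),\qquad x\in C,
\]
for a positive measure $\mu$. A real homogeneous polynomial $P$ is \emph{hyperbolic}
with respect to $e\in\R^n$ if $P(e)>0$ and $t\mapsto P(x+te)$ has only real zeros for
each $x\in\R^n$. Its \emph{hyperbolicity cone} $C(P)$ is the component of $\{P>0\}$
containing $e$. For $\alpha>0$ the function $P^{-\alpha}$ on $C(P)$ is the Laplace
transform of a distribution, the Riesz kernel, and one asks when this distribution
is positive.

Such kernels originate in the work of Riesz \cite{Riesz} and G\aa rding \cite{Ga51} on
fundamental solutions, see also \cite{ABG}. Their positivity matters in analysis on
homogeneous cones \cite{Gi}, in combinatorics \cite{SS}, in statistics \cite{MSUZ},
and in optimization \cite{KMS}. The basic example is provided by the Lorentz form and
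the light cone,
\[
Q(x)=x_0^2-|x'|^2,\qquad L=\{x:\ x_0>|x'|\},\qquad x=(x_0,x')\in\R\times\R^{n-1},
\]
where from now on $n\ge 3$. For this example the answer is classical, see \cite{Gi}
or \cite[Theorem 1.9]{SS}.

\begin{theorem}\label{classical}
Let $\alpha>0$. Then $Q^{-\alpha}$ is completely monotone on $L$ if and only if
$\alpha\ge (n-2)/2$.
\end{theorem}

Polynomials of higher degree have in general no symmetries and no explicit kernels,
and much less is known about them. Scott and Sokal \cite{SS} asked whether each
homogeneous polynomial with the half-plane property has a completely monotone negative
power. Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite[Conjecture 3.5]{MSUZ}
conjectured this for all hyperbolic polynomials, and Kozhasov, Micha{\l}ek and
Sturmfels \cite[Theorem 6.4]{KMS} proved it for the elementary symmetric ones.
Very recently, Wei \cite{Wei} established the conjecture by showing that every
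$\alpha\ge 4096n^2$ is admissible, independently of the degree.

This leaves the problem of the optimal exponent. Given a hyperbolicity cone
$C\subset\R^n$, let $\alpha(C)$ be the least $a\ge0$ such that $P^{-\alpha}$ is
completely monotone for all $\alpha\ge a$ and all hyperbolic $P$ with $C(P)=C$.
As far as we know, even for the light cone the literature contains only the bounds
\[
\frac{n-2}{2}\le \alpha(L)\le 4096n^2.
\]
Wei's argument compares the Riesz kernel with its Gaussian approximation. As he shows,
the error of that approximation is of order $n^2/\alpha$ already for $P=Q$, so exponents
of order $n$ require another approach.

We solve the problem for the light cone by proving that $\alpha(L)=(n-2)/2$ for
all $n\ge3$, see Corollary \ref{optimal}. We do not solve it for general cones.
The equality follows from the next theorem, which is the main result of the paper.

\begin{theorem}\label{main}
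For $\alpha\ge 0$ the following are equivalent.
\begin{itemize}
\item[(i)] One has $\alpha\ge (n-2)/2$.
\item[(ii)] For all hyperbolic polynomials $P_1,\dots,P_k$ with $C(P_j)\supset L$, and
all $\beta_1,\dots,\beta_k>0$, the function
$Q^{-\alpha}P_1^{-\beta_1}\cdots P_k^{-\beta_k}$ is completely monotone on $L$.
\end{itemize}
\end{theorem}

Note that there is no lower bound on $\beta_j$. By \cite[Theorem 1.2]{Wei}, small
negative powers of $P_j$ are never completely monotone unless $P_j$ is a product of
linear forms. Moreover, the measure representing $Q^{-(n-2)/2}$ is carried by the
boundary of $L$, so it offers no margin of positivity inside the cone. Nevertheless,
convolution with this one measure makes all of the Riesz kernels in question positive.
As further consequences, we obtain a characterization of hyperbolicity by complete
monotonicity and a class of hyperbolic operators with positive fundamental solutions.

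The proof reduces Theorem \ref{main} to the positivity of a Gaussian integral in which
the dimension plays no role (Theorem \ref{gauss}). If that integral were negative, then
by a localization argument there would be a connected and centrally symmetric family
of one-dimensional Gaussian integrals, all of them negative. On the other hand, a
deformation of contours assigns to each such integral a sign, which is locally constant
and odd. These two facts are incompatible.

Several of the ingredients are borrowed. Reduction of integral inequalities to dimension
one is the localization method of Lov\'asz and Simonovits \cite{LS}, and its combination
with antipodal symmetry is familiar from \cite{Gr}. Shrinking a Gaussian by small steps
is the idea of Eldan's stochastic localization \cite{El}, which Klartag \cite{Kl} carried
out under constraints. Our discrete steps resemble those in the game of Kohn and Serfaty
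\cite{KS}. The substitution in Lemma \ref{half} is modelled on the hyperbolic substitution
of Bondesson \cite[Chapter 5]{Bo}, and Lemma \ref{level} uses Hopf's secant
argument \cite{Hopf}.

\section{Notation, background and conventions}

We write $d=n-1\ge2$ and $e=(1,0)\in L$. The letter $Z$ stands for a standard Gaussian
vector in $\R^d$, and $\E$ for the expectation. A continuum is a non-empty compact
connected set.

Let $\G$ be the identity component of the Lorentz group. It is closed under
transposition, and together with the dilations it acts transitively on $L$.
Let $\varrho$ be the image of the measure $d\eta/|\eta|$ on $\R^d$ under
$\eta\mapsto(|\eta|,\eta)$. This measure is $\G$-invariant and homogeneous, whence
\begin{equation}\label{cone}
\mathcal L[\varrho](x)=c_n\,Q(x)^{-(n-2)/2},\qquad x\in L,
\end{equation}
with $c_n>0$.

We use two classical facts about a hyperbolic polynomial $P$. First, $C(P)$ is convex,
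and $P$ is hyperbolic with respect to each of its points \cite{Ga59}. In particular,
$P$ has no zeros in the tube $C(P)+i\R^n$, and its powers are defined there by analytic
continuation from $C(P)$. Second, for $\beta>0$ the function $P^{-\beta}$ is the Laplace
transform of a real distribution supported in $C(P)^*$ and homogeneous of degree
$\beta\deg P-n$, see \cite{Ga51} and \cite[Section 4]{ABG}.

For $\theta>0$, let $\mathcal G_\theta$ be the class of finite products
\[
g=\prod_j P_j^{-\beta_j},\qquad \beta_j>0,\qquad \sum_j\beta_j\deg P_j=\theta,
\]
where the $P_j$ are hyperbolic and $C(P_j)\supset\overline L\setminus\{0\}$.
This class is invariant under $\G$. If $g\in\mathcal G_\theta$, $x\in\bigcap_j C(P_j)$
and $\xi\in\R^n$, then hyperbolicity with respect to $x$ gives
\begin{equation}\label{line}
g(x+it\xi)=g(x)\prod_{l}(1+i\lambda_l t)^{-\gamma_l},\qquad t\in\R,
\end{equation}
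with principal powers, real $\lambda_l$, and $\gamma_l>0$ satisfying
$\sum_l\gamma_l=\theta$. Consequently,
\begin{equation}\label{bounds}
|g(x+i\xi)|\le g(x)\qquad\text{and}\qquad |\arg g(x+i\xi)|\le \pi\theta/2 .
\end{equation}

All limits of completely monotone functions below are locally uniform limits of
holomorphic functions on $L+i\R^n$, so they are again completely monotone.

\section{Localization of Gaussian integrals}

In this section we show that a negative Gaussian integral of an even function gives
rise to a connected family of negative one-dimensional integrals.
Let $\mathcal S$ be the set of symmetric $d\times d$ matrices $\Sigma$ with
$0\le\Sigma\le I$. For a bounded continuous $F:\R^d\to\R$ put
\[
\langle F\rangle(m,\Sigma):=\E F(m+\Sigma^{1/2}Z),\qquad (m,\Sigma)\in\R^d\times\mathcal S.
\]
A subset of $\R^d\times\mathcal S$ will be called \emph{symmetric} if it is invariant
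under the map $(m,\Sigma)\mapsto(-m,\Sigma)$.

\begin{proposition}\label{local}
Let $F:\R^d\to\R$ be bounded, continuous and even, and let $\E F(Z)<0$. Then there is a
symmetric continuum $\mathcal N\subset\R^d\times\mathcal S$ such that
\[
{\rm rank}\,\Sigma\le 1\qquad\text{and}\qquad \langle F\rangle(m,\Sigma)<0
\]
for all $(m,\Sigma)\in\mathcal N$.
\end{proposition}

\begin{proof}
Passing to a suitable even majorant, we may assume that $F$ is smooth and equals a
positive constant outside a ball. Choose $\kappa>0$ so small that
\[
\psi(m,\Sigma):=\langle F\rangle(m,\Sigma)+\kappa\,{\rm tr}\,\Sigma
\]
is negative at $(0,I)$. Since $\psi>0$ for large $|m|$, uniformly in $\Sigma$, the set
$\mathcal K:=\{\psi\le\psi(0,I)\}$ is compact.

Let $v\in\R^d$ satisfy $vv^T\le\Sigma$, and put
$h(x):=\langle F\rangle(x,\Sigma-vv^T)$. Then
$\langle F\rangle(x,\Sigma)=\E h(x+Z_1v)$, and the third derivatives of $h$ are bounded
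by those of $F$. By Taylor's formula,
\begin{align*}
\langle F\rangle(m,\Sigma)&=h(m)+\tfrac12D_v^2h(m)+O(|v|^3),\\
v\cdot\nabla_m\langle F\rangle(m,\Sigma)&=D_vh(m)+O(|v|^3).
\end{align*}
The right-hand sides add up to $h(m+v)+O(|v|^3)$. So there is $M>0$, depending only
on $F$, such that
\begin{equation}\label{step}
\psi(m+v,\Sigma-vv^T)\le\psi(m,\Sigma)+v\cdot\nabla_m\psi(m,\Sigma)+M|v|^3-\kappa|v|^2.
\end{equation}

Fix $\epsilon:=\min(1,\kappa/M)$. Given a coordinate two-plane $E\subset\R^d$ and a
symmetric continuum $\mathcal X\subset\mathcal K$, consider
\[
\mathcal Y:=\{(m,\Sigma,\xi):\ (m,\Sigma)\in\mathcal X,\ \xi\in E,\ |\xi|=1,\
\Sigma\xi\cdot\nabla_m\psi(m,\Sigma)\le0\}.
\]
This set is compact, and each of its fibres over $\mathcal X$ is a closed half-circle or
a circle. Hence $\mathcal Y$ is connected. As $\nabla_m\psi$ is odd in $m$, the set
$\mathcal Y$ is invariant under $(m,\Sigma,\xi)\mapsto(-m,\Sigma,-\xi)$.
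Let $\mathcal X^E$ be its image under
\[
(m,\Sigma,\xi)\mapsto(m+v,\Sigma-vv^T),\qquad v:=\epsilon\Sigma\xi .
\]
Here $|v|\le\epsilon$, and $vv^T\le\Sigma$ by the Cauchy--Schwarz inequality.
In view of \eqref{step}, $\mathcal X^E$ is again a symmetric continuum in $\mathcal K$.

By a \emph{cycle} we mean the successive application of
$\mathcal X\mapsto\mathcal X^E$ for all coordinate two-planes $E$. Let $\mathcal X_N$ be
obtained from $\{(0,I)\}$ by $N$ cycles. A point $(m,\Sigma)\in\mathcal X_N$ is reached
by steps $v_j=\epsilon\Sigma_j\xi_j$, where $\Sigma_j\ge\Sigma$ and
$\sum_j|v_j|^2=d-{\rm tr}\,\Sigma\le d$. In one of the cycles all of the steps therefore
satisfy $|v_j|^2\le d/N$. Thus every coordinate two-plane contains a unit vector $\xi_j$
with
\[
\xi_j\cdot\Sigma\xi_j\le\xi_j\cdot\Sigma_j\xi_j\le\epsilon^{-1}\sqrt{d/N}.
\]
Since $\Sigma\le I$, all principal $2\times2$ minors of $\Sigma$ are at most
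$\epsilon^{-1}\sqrt{d/N}$.

Finally, let $\mathcal N$ be the Hausdorff limit of a subsequence of $(\mathcal X_N)$.
It is a symmetric continuum in $\mathcal K$, so $\langle F\rangle\le\psi<0$ on
$\mathcal N$. For $(m,\Sigma)\in\mathcal N$ the principal $2\times2$ minors of
$\Sigma\ge0$ vanish, and hence ${\rm rank}\,\Sigma\le1$.
\end{proof}

\section{Products of gamma transforms on a half-line}

The next lemma is the property of the products \eqref{line} on which our argument
depends. It holds for arbitrarily small exponents $\gamma_l$, and this is why
Theorem \ref{main} places no restriction on $\beta_j$.

\begin{lemma}\label{half}
Let $a\ge0$, $b\in\R$ and $\delta>0$. For finitely many $\lambda_l\in\R$ and
$\gamma_l>0$ put
\[
H(t):=\exp\Big(-\frac{a}{2t^2}+\frac{ib}{t}-\frac{\delta t^2}{2}\Big)
\prod_l(1+i\lambda_lt)^{-\gamma_l},\qquad t>0.
\]
\begin{itemize}
\item[(i)] If $a=b=0$, then $\re\int_0^\infty H(t)\,dt>0$.
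\item[(ii)] If $a>0$, then
\[
\re\Big(\int_0^\infty H(t)\,dt\ \int_0^\infty\overline{H(t)}\,\frac{dt}{t}\Big)>0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $w\mapsto(1+i\lambda w)^{-\gamma}$ is the characteristic function of a real
multiple of a gamma variable. Products of characteristic functions are characteristic
functions, and the Fourier transform of a Gaussian is positive. Hence
\begin{equation}\label{char}
\int_\R e^{-cw^2+ic'w}\prod_l(c_l+i\lambda_lw)^{-\gamma_l}\,dw>0,
\qquad c,c_l>0,\quad c'\in\R.
\end{equation}
In particular, (i) holds.

Twice the expression in (ii) equals
\begin{equation}\label{double}
\int_0^\infty\int_0^\infty H(t)\overline{H(\tau)}\,\frac{t+\tau}{t\tau}\,dt\,d\tau .
\end{equation}
The substitution $r=t\tau$, $w=t-\tau$ maps $(0,\infty)^2$ bijectively onto
$(0,\infty)\times\R$, and $dr\,dw=(t+\tau)\,dt\,d\tau$. Moreover,
\[
H(t)\overline{H(\tau)}=
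\exp\Big(-\frac12\Big(\frac{a}{r^2}+\delta\Big)(w^2+2r)-\frac{ibw}{r}\Big)
\prod_l(1+\lambda_l^2r+i\lambda_lw)^{-\gamma_l}.
\]
By \eqref{char}, the integral of this function in $w$ is positive for every $r>0$.
Since \eqref{double} converges absolutely, it is positive by Fubini's theorem.
\end{proof}

\section{Level curves and a dimension-free inequality}

\subsection{Level curves in a rectangle}

Let $\Pi=[-R,R]\times[-h,h]$, with coordinates $(\omega,u)$, and let $\phi$ be a real
function which is smooth near $\Pi$. By a \emph{crossing} we mean a regular simple arc
from the lower side of $\Pi$ to the upper side with the following properties: it avoids
the corners, it meets $\partial\Pi$ only at its endpoints, $\phi$ is constant along it,
and $\partial_\omega\phi<0$ at both endpoints.

\begin{lemma}\label{level}
Suppose that $\partial_\omega\phi=\re A$ and $\partial_u\phi=\re B$, where $A$ and $B$
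are continuous complex functions on $\Pi$, and that the following conditions hold.
\begin{itemize}
\item[(a)] $A\ne0$ and $\im(B/A)<0$ on $\Pi$.
\item[(b)] There is a continuous argument $\vartheta$ of $A$ on $\Pi$ such that, on the
sides $u=\pm h$, one has $\vartheta>-\pi/2$ if $u\omega\ge0$, and $\vartheta<\pi/2$ if
$u\omega\le0$.
\item[(c)] $\max_u\phi(R,u)<\min_u\phi(-R,u)$.
\end{itemize}
Then crossings exist. Moreover, there is $\sigma\in\{-1,1\}$ such that every crossing
satisfies $\sigma\omega>0$ at its upper endpoint and $\sigma\omega<0$ at its lower
endpoint.
\end{lemma}

\begin{proof}
By (a), the vector field $V=(\partial_u\phi,-\partial_\omega\phi)$ has no zeros in $\Pi$.
By Sard's theorem there is a level, strictly between the two numbers in (c), which is a
regular value of both functions $\phi(\cdot,\pm h)$. The corresponding level set of
$\phi$ is a compact one-manifold, oriented by $V$, which avoids the vertical sides and
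whose boundary lies on the horizontal sides. On the lower side, its points with
$\partial_\omega\phi<0$ are initial points of arcs, and those with
$\partial_\omega\phi>0$ are terminal points. By (c), the former outnumber the latter by
one. So some arc starts on the lower side and terminates on the upper side. There $V$
points upwards, that is, $\partial_\omega\phi<0$. This arc is a crossing.

Now let $\zeta(s)=\omega(s)+iu(s)$, $0\le s\le1$, be any crossing. The quotient
\[
\frac{\zeta(s)-\zeta(s')}{s-s'},\qquad 0\le s'\le s\le1,
\]
understood as $\dot\zeta(s)$ for $s'=s$, is continuous and has no zeros on this triangle.
Its imaginary part is positive on the sides $s'=0$ and $s=1$. Hence
$\dot\omega+i\dot u$ has a continuous argument which lies in $(0,\pi)$ at both $s=0$ and
$s=1$. By (a), the functions
\[
\dot\omega+\big((1-p)i+p\,\overline{B/A}\big)\dot u,\qquad 0\le p\le1,
\]
have no zeros, and they take values in the upper half-plane at $s=0$ and $s=1$. So the
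same conclusion holds for $p=1$. It follows that the increment of the argument of
$\dot\omega+(B/A)\dot u$ along the crossing is less than $\pi$ in modulus.
The function $A\dot\omega+B\dot u$ is purely imaginary, since $\phi$ is constant on the
crossing, and it has no zeros. Its argument is thus constant, and therefore
\[
|\vartheta(\zeta(1))-\vartheta(\zeta(0))|<\pi .
\]
At both endpoints $\re A<0$, so that $|\vartheta|>\pi/2$. Consequently, either
$\vartheta>\pi/2$ at both endpoints or $\vartheta<-\pi/2$ at both. By (b), in the first
case $u\omega>0$ at both endpoints, and in the second case $u\omega<0$ at both.

Two crossings of different types have alternating endpoints on $\partial\Pi$, so they
intersect. But both are integral curves of $V$, so they would then coincide. Thus only
one of the types occurs.
\end{proof}

\subsection{The inequality}

We can now prove the estimate behind Theorem \ref{main}.

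\begin{theorem}\label{gauss}
Let $g\in\mathcal G_\theta$ with $\theta>0$, and let $\delta>0$. Then
\begin{equation}\label{ineq}
\re\E\int_0^\infty\exp\Big(-\frac1{2t^2}-\frac{\delta t^2}{2}\Big)\,g(1,itZ)\,dt\ge0.
\end{equation}
\end{theorem}

\begin{proof}
The function
\[
F(X):=\re\int_0^\infty\exp\Big(-\frac1{2t^2}-\frac{\delta t^2}{2}\Big)\,g(1,itX)\,dt,
\qquad X\in\R^d,
\]
is bounded, continuous and even. Suppose that $\E F(Z)<0$, and let $\mathcal N$ be given
by Proposition \ref{local}. The set
\[
\widetilde{\mathcal N}:=\{(m,v)\in\R^d\times\R^d:\ (m,vv^T)\in\mathcal N\}
\]
is compact, and $|v|\le1$ on it. We will construct a locally constant function
$\sigma:\widetilde{\mathcal N}\to\{-1,1\}$ such that
\begin{equation}\label{parity}
\sigma(m,-v)=\sigma(m,v)\qquad\text{and}\qquad\sigma(-m,v)=-\sigma(m,v).
\end{equation}
By the first equality, $\sigma$ descends to a continuous function on $\mathcal N$, and by
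the second it is not constant. This contradicts the connectedness of $\mathcal N$.

For $(m,v)\in\widetilde{\mathcal N}$, $\omega\in\R$ and $|u|<1$, set $w:=u+i\omega t$ and
\[
K(t;\omega,u):=\exp\Big(-\frac{1-w^2}{2t^2}-\frac{\delta t^2}{2}\Big)\,g(1,itm+wv),
\qquad t>0.
\]
Observe that
\begin{equation}\label{expand}
-\frac{1-w^2}{2t^2}=-\frac{1-u^2}{2t^2}+\frac{iu\omega}{t}-\frac{\omega^2}{2},
\qquad itm+wv=uv+it(m+\omega v).
\end{equation}
By \eqref{bounds} and Cauchy's estimates, $g(1,\cdot)$ and each of its derivatives are
bounded on the tube over the closed unit ball. Hence
\[
A(\omega,u):=\int_0^\infty K(t;\omega,u)\,dt\qquad\text{and}\qquad
B(\omega,u):=\int_0^\infty K(t;\omega,u)\,\frac{dt}{it}
\]
are smooth in the strip $|u|<1$, with derivatives depending continuously on $(m,v)$.
Since $K$ is holomorphic in $w$, we have $\partial_\omega K=it\,\partial_uK$, and so
$\partial_\omega B=\partial_uA$. Thus there is a real function $\phi=\phi_{m,v}$ on the
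strip such that
\[
\partial_\omega\phi=\re A,\qquad\partial_u\phi=\re B,\qquad\phi(0,0)=0.
\]
We verify the assumptions of Lemma \ref{level} in a rectangle which does not depend on
$(m,v)\in\widetilde{\mathcal N}$.

We start with (c). There is $c>0$ such that
\[
\int_\R\partial_\omega\phi(\omega,0)\,d\omega=\sqrt{2\pi}\,\langle F\rangle(m,vv^T)\le-c,
\qquad (m,v)\in\widetilde{\mathcal N}.
\]
Using \eqref{expand} and the estimate $\int_{-1}^1e^{-(1-u^2)/(2t^2)}\,du\le4t^2$, we get
\[
|A(\omega,0)|+\int_{-1}^1|B(\omega,u)|\,du\le Me^{-\omega^2/2},
\]
where $M$ depends only on $g$ and $\delta$. So we may fix $R$ such that (c) holds for all
$h\in(0,1)$ and all $(m,v)\in\widetilde{\mathcal N}$.

To obtain (a) and (b), we let the first two coefficients in \eqref{expand} vary
independently. For $|\omega|\le R$, $|u|\le1$, $a\ge0$ and $b\in\R$ put
\[
\mathcal A(\omega,u,a,b):=\int_0^\infty
\exp\Big(-\frac a{2t^2}+\frac{ib}t-\frac{\delta t^2}2\Big)\,
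g\big(1,uv+it(m+\omega v)\big)\,dt .
\]
By \eqref{line} with $x=(1,uv)$, the integrand is a positive multiple of a function $H$
from Lemma \ref{half}. Part (ii) of that lemma shows that
\begin{equation}\label{monot}
\mathcal A\ne0\qquad\text{and}\qquad\im\frac{\partial_b\mathcal A}{\mathcal A}>0
\qquad\text{for }a>0 .
\end{equation}
At $a=1-u^2$ and $b=u\omega$ we have
\[
A=e^{-\omega^2/2}\mathcal A\qquad\text{and}\qquad B=-e^{-\omega^2/2}\partial_b\mathcal A,
\]
so (a) holds.

By Lemma \ref{half}(i), $\re\mathcal A(\omega,u,0,0)>0$. The function $\mathcal A$ is
jointly continuous in all of the variables, including $(m,v)$, up to $a=0$.
By compactness there is $a_0\in(0,1)$ such that
\[
\re\mathcal A(\omega,u,a_0,0)>0,\qquad
|\omega|\le R,\quad|u|\le1,\quad(m,v)\in\widetilde{\mathcal N}.
\]
For fixed $(m,v)$, the function $\mathcal A$ therefore has a continuous argument $\Theta$
on the convex set $\{|\omega|\le R,\ |u|\le1,\ a>0,\ b\in\R\}$ such that
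$|\Theta(\omega,u,a_0,0)|<\pi/2$. By \eqref{monot}, $\Theta$ increases with $b$.
Hence (b) holds with
\[
h:=\sqrt{1-a_0}\qquad\text{and}\qquad
\vartheta(\omega,u):=\Theta(\omega,u,1-u^2,u\omega).
\]

Let $\sigma(m,v)$ be the sign provided by Lemma \ref{level}. A crossing is an integral
curve of $(\partial_u\phi,-\partial_\omega\phi)$ which meets $\partial\Pi$ only at its
endpoints, and does so transversally. It therefore persists under small changes of
$(m,v)$, with nearby endpoints, and so $\sigma$ is locally constant.

Finally, indicating the dependence on $(m,v)$ by subscripts, we have
\[
K_{m,-v}(t;\omega,u)=K_{m,v}(t;-\omega,-u),\qquad
K_{-m,v}(t;\omega,u)=\overline{K_{m,v}(t;-\omega,u)},
\]
and consequently
\[
\phi_{m,-v}(\omega,u)=-\phi_{m,v}(-\omega,-u),\qquad
\phi_{-m,v}(\omega,u)=-\phi_{m,v}(-\omega,u).
\]
So the crossings for $(m,-v)$ are the images of those for $(m,v)$ under
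$(\omega,u)\mapsto(-\omega,-u)$, and the crossings for $(-m,v)$ are their images under
$(\omega,u)\mapsto(-\omega,u)$. Since $\sigma$ is the sign of $u\omega$ at the endpoints,
\eqref{parity} follows.
\end{proof}

\section{Complete monotonicity on the light cone and its consequences}

\subsection{Proof of the main theorem}

To deal with functions rather than distributions, we average over the Lorentz group.
By a \emph{smooth average} of order $\theta$ we mean a function
\[
\bar g(x)=\int_\G g(kx)\chi(k)\,dk,\qquad x\in L+i\R^n,
\]
where $g\in\mathcal G_\theta$, $dk$ is a Haar measure, and $\chi\in C_c^\infty(\G)$ is
non-negative with integral one. If $\bar g$ is a smooth average, then so is
$\bar g\circ k$ for every $k\in\G$.

\begin{lemma}\label{smooth}
For a smooth average $\bar g$ of order $\theta$ there is a real function
$T\in C_c^\infty(\{z\in\R^d:|z|<1\})$ such that $\bar g=\mathcal L[\nu]$ on $L+i\R^n$,
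where
\[
\nu(y)=y_0^{\theta-n}\,T(y'/y_0)\quad\text{for }y_0>0,\qquad
\nu(y)=0\quad\text{for }y_0\le0.
\]
\end{lemma}

\begin{proof}
The function $g$ is the Laplace transform of the convolution of the Riesz kernels of its
factors. This distribution is homogeneous of degree $\theta-n$, and it is supported in a
closed cone contained in $L\cup\{0\}$. The same is then true for the distribution
representing $\bar g$. By homogeneity, the latter is an average with a smooth compactly
supported weight over the group generated by $\G$ and the dilations. That group is
transitive on $L$, so the distribution is smooth on $L$. It thus agrees with a function
$\nu$ of the stated form away from the origin. As $\theta>0$, the function $\nu$ is
locally integrable. The difference is supported at the origin and is homogeneous of
degree $\theta-n>-n$, hence it vanishes.
\end{proof}

\begin{lemma}\label{value}
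In the notation of Lemma \ref{smooth},
\[
J:=\int_{\R^d}\frac{(1+|z|)^{1-\theta}}{|z|}\,T(z)\,dz\ge0 .
\]
\end{lemma}

\begin{proof}
Assume first that $\theta>1$. By linearity, \eqref{ineq} holds for $\bar g$. Recall that
\[
\E e^{-itZ\cdot y'}=e^{-t^2|y'|^2/2}\qquad\text{and}\qquad
\int_0^\infty e^{-1/(2t^2)-r^2t^2/2}\,dt=\sqrt{\frac\pi2}\,\frac{e^{-r}}{r},\quad r>0.
\]
So, by Fubini's theorem, \eqref{ineq} takes the form
\[
\int_{\R^n}e^{-y_0}\,\frac{e^{-\sqrt{|y'|^2+\delta}}}{\sqrt{|y'|^2+\delta}}\,\nu(y)\,dy\ge0 .
\]
Since $\theta>1$ and $d\ge2$, the function $e^{-y_0}\nu(y)/|y'|$ is integrable. Letting
$\delta\to0$ and substituting $y'=y_0z$, we obtain $\Gamma(\theta-1)J\ge0$.

Now let $0<\theta\le1$, and put $J_0:=\int T(z)|z|^{-1}\,dz$. For a unit vector
$\xi\in\R^d$, let $T_\xi(p)$ be the integral of $T$ over the hyperplane $z\cdot\xi=p$.
Then
\begin{equation}\label{radon}
\bar g(1+s,\xi)=\Gamma(\theta)\int_{-1}^1\frac{T_\xi(p)\,dp}{(s+1+p)^\theta},\qquad s>0.
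\end{equation}
On the other hand, for each $g\in\mathcal G_\theta$ we have
\[
g(1+s,\xi)=g(e)\prod_l(s+1+\lambda_l)^{-\gamma_l},\qquad|\lambda_l|<1,\quad
\sum_l\gamma_l=\theta.
\]
By the product formula for generalized Stieltjes transforms, see
\cite[Chapter VII]{HW} and \cite[Theorem 3.1 and Corollary 3.3]{GT}, such a product equals
$\int(s+\tau)^{-\theta}\mu(d\tau)$ for a positive measure $\mu$ on $[0,2]$. This property
passes to averages. The representing measure is unique, so \eqref{radon} yields
$T_\xi\ge0$. As $J_0$ is a positive multiple of the mean of $T_\xi(0)$ over the unit
sphere, we conclude that $J_0\ge0$.

Next, the identity
\[
\frac{(1+r)^{1-\theta}-1}{r}=\frac{1-\theta}{\Gamma(\theta)}
\int_0^\infty t^{\theta-1}e^{-t}\,\frac{1-e^{-tr}}{tr}\,dt,\qquad r>0,
\]
gives
\[
J-J_0=\frac{1-\theta}{\Gamma(\theta)}
\int_{\R^n}e^{-y_0}\,\frac{1-e^{-|y'|}}{|y'|}\,\nu(y)\,dy .
\]
Here $(1-e^{-|y'|})/|y'|=\int_0^1e^{-p|y'|}\,dp$ is the characteristic function of a
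symmetric random vector $Y$, whose law is a mixture of Cauchy laws. Therefore
\[
J-J_0=\frac{1-\theta}{\Gamma(\theta)}\,\E\,\re\bar g(1,iY),
\]
which is non-negative by \eqref{bounds}, since $\theta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha<(n-2)/2$, then (ii) fails for $k=1$, $P_1=Q$ and small $\beta_1$ by
Theorem \ref{classical}.

To prove the converse, let $\bar g=\mathcal L[\nu]$ be a smooth average. By \eqref{cone}
and Fubini's theorem,
\[
c_nQ^{-(n-2)/2}\bar g=\mathcal L[q],\qquad q(y):=\int\nu(y-\tilde y)\,\varrho(d\tilde y).
\]
The function $q$ is locally integrable and homogeneous, and it vanishes outside
$\overline L$. The substitution $\eta=-z/(1+|z|)$, for which $d\eta=(1+|z|)^{-n}dz$, and
Lemma \ref{value} show that
\[
q(e)=\int_{\R^d}\nu(1-|\eta|,-\eta)\,\frac{d\eta}{|\eta|}=J\ge0,
\]
the integral being absolutely convergent. Since $\varrho$ is $\G$-invariant, replacing
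$\bar g$ by $\bar g\circ k$ replaces $q$ by $q\circ(k^T)^{-1}$. So $q\ge0$ on the orbit
of $e$, and by homogeneity on all of $L$. As $\partial L$ is a null set,
$Q^{-(n-2)/2}\bar g$ is completely monotone. Letting the support of $\chi$ shrink to the
identity, we infer that $Q^{-(n-2)/2}g$ is completely monotone for every
$g\in\mathcal G_\theta$ and every $\theta>0$.

Finally, let $\alpha\ge(n-2)/2$, and let $P_j$ and $\beta_j$ be as in (ii). Put
\[
f:=Q^{(n-2)/2-\alpha}\prod_jP_j^{-\beta_j}\qquad\text{and}\qquad
g_\rho(x):=f(x_0,\rho x'),\quad0<\rho<1.
\]
Then $g_\rho$ is either a positive constant or an element of some $\mathcal G_\theta$.
So $Q^{-(n-2)/2}g_\rho$ is completely monotone, and (ii) follows on letting $\rho\to1$.
\end{proof}

\subsection{The optimal exponent and other applications}

First we return to the problem stated in the introduction.

\begin{corollary}\label{optimal}
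If $P$ is hyperbolic and $C(P)=L$, then $P^{-\alpha}$ is completely monotone on $L$ for
all $\alpha\ge(n-2)/2$. Moreover, $\alpha(L)=(n-2)/2$.
\end{corollary}

\begin{proof}
Division with respect to $x_0$ gives $P=QP_1+x_0r_1(x')+r_0(x')$ with polynomials $P_1$,
$r_1$ and $r_0$. Since $P$ vanishes on $\partial L$, we have $|x'|r_1(x')+r_0(x')=0$.
The function $|x'|$ is not rational for $d\ge2$, so $r_0=r_1=0$. The factor $P_1$ is
hyperbolic and positive on $L$, and Theorem \ref{main} applies to
$Q^{-\alpha}P_1^{-\alpha}$. The lower bound for $\alpha(L)$ is given by
Theorem \ref{classical}.
\end{proof}

Scott and Sokal \cite[Corollary 2.3]{SS} observed that complete monotonicity of
$P^{-\beta}$ forces $P$ to have no zeros in the tube. For a fixed $\beta$ the converse
may fail, but it becomes true after inserting a factor which is independent of $P$ and
$\beta$.

\begin{corollary}\label{criterion}
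Let $P$ be a real homogeneous polynomial which is positive on $L$, and let $\beta>0$.
Then $P$ is hyperbolic with respect to $e$ if and only if $Q^{-(n-2)/2}P^{-\beta}$ is
completely monotone on $L$.
\end{corollary}

\begin{proof}
If $P$ is hyperbolic, then $C(P)\supset L$, and Theorem \ref{main} applies. Conversely, a
completely monotone function extends holomorphically to $L+i\R^n$. Hence so does
$P^{-\beta}$. The modulus of the extension equals $|P|^{-\beta}$ on the connected set
where $P\ne0$, so $P$ has no zeros in the tube. By homogeneity, $P(x+te)\ne0$ for real
$x$ and non-real $t$.
\end{proof}

For $\beta=1$ we get a statement about differential operators. Let $\Box=Q(\partial)$.

\begin{corollary}
Let $n$ be even, and let $P$ be hyperbolic with $C(P)\supset L$. Then the fundamental
solution of $\Box^{(n-2)/2}P(\partial)$ supported in $\overline L$ is a positive measure.
\end{corollary}

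Indeed, the Laplace transform of this fundamental solution is $Q^{-(n-2)/2}P^{-1}$.
Since every open convex cone contains a linear image of $L$, Theorem \ref{main} applies to
any hyperbolic polynomial after a linear change of variables. Here are two explicit
instances.

\begin{example}
Let $A_1,\dots,A_{n-1}$ be Hermitian matrices of any size such that
$\|\sum_jx_jA_j\|\le|x'|$ for all $x'\in\R^{n-1}$. Then
\[
(x_0^2-|x'|^2)^{-(n-2)/2}\,\det\Big(x_0I+\sum_jx_jA_j\Big)^{-\beta}
\]
is completely monotone on $L$ for every $\beta>0$. In contrast, for the determinant alone
on the cone of positive definite matrices, the small admissible exponents form a discrete
set \cite{Gi}.
\end{example}

\begin{example}
The form $Q_0(x)=(x_1+\dots+x_n)^2-(n-1)(x_1^2+\dots+x_n^2)$ has Lorentz signature, and
its forward cone $L_0$ lies in $(0,\infty)^n$. So $Q_0^{-(n-2)/2}P^{-\beta}$ is completely
monotone on $L_0$ for all $\beta>0$ and all hyperbolic $P$ with
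$C(P)\supset(0,\infty)^n$. This covers the elementary symmetric polynomials and the
spanning tree polynomials considered in \cite{SS}.
\end{example}

\section{Final remarks}

We conclude by indicating the limits of the method and two questions which we could
not answer.

\subsection{} Hyperbolicity of the factors $P_j$ enters Theorem \ref{gauss} only through
their restrictions \eqref{line} to lines. The quadratic nature of $Q$, on the other hand,
is essential. It produces the Gaussian measure needed in Proposition \ref{local}, and it
makes the coefficient $1-u^2$ in \eqref{expand} vanish on the edges of the strip. Thus the
argument does not allow us to remove the factor $Q^{-\alpha}$ from Theorem \ref{main}.

\subsection{} First, we do not know whether $\alpha(C)\le(n-2)/2$ for every hyperbolicity
cone $C\subset\R^n$. By Corollary \ref{optimal}, this amounts to asking whether the light
cone is extremal. Second, Scott and Sokal \cite[Conjecture 1.11]{SS} conjectured that the
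elementary symmetric polynomial of degree $r\ge2$ in $n$ variables has a completely
monotone power of order $-\alpha$, $\alpha>0$, precisely when $\alpha\ge(n-r)/2$.
The necessity is proved in \cite[Theorem 6.6]{KMS}. Our results do not decide the
sufficiency.

\end{document}
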